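\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\title[The timescale at which statistical stability breaks down]
{A short proof that statistical stability breaks down at the timescale $1/t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\pot{\varphi}
\newcommand\sbar{\overline{S}}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\hU{\hat{U}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A small change of parameter can completely alter the asymptotic statistics of a
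unimodal map, but the change may take long to observe. Dobbs and Korepanov showed
that, for a perturbation of size $t$ of a Misiurewicz map, Birkhoff averages of
length $o(1/t)$ keep their unperturbed limit, and that in transversal families
this fails at length $a/t$ for every $a>0$.

We give a short proof of both statements under the original hypotheses. They
follow from one estimate on the density of orbits which have avoided an interval
of size comparable to $t$ around the critical point. The proof uses no induced
maps, towers, martingales or couplings.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the results of Dobbs and Korepanov~\cite{DK} on
the time for which a perturbed Misiurewicz map imitates the statistics of the
unperturbed one. Precise statements are in \S\ref{sectStatements}.

Let $f_t$ be a family of maps of a compact interval $I$, and let $m$ be
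normalised Lebesgue measure on $I$. Recording a continuous \emph{observable}
$\pot\colon I\to\R$ along $n$ steps of an orbit produces the Birkhoff average
\[
  \sbar_{t,n}\pot=\frac1n\sum_{j=0}^{n-1}\pot\circ f_t^j .
\]

\subsection{Statistical stability.}
For many maps these averages converge almost everywhere, as $n\to\infty$, to the
integral of $\pot$ against an invariant measure $\mu_t$. Statistical stability
asks that $\mu_t$ exist and vary continuously with $t$. The quadratic family does
not have this property, even at Misiurewicz parameters; see
Thunberg~\cite{Thun} and Dobbs and Todd~\cite{DobTod}.

\subsection{The breakdown of statistical stability.}
Dobbs and Korepanov let $t\to0$ and $n\to\infty$ together. For a Misiurewicz map
$f_0$, they proved that $\sbar_{t,n}\pot\to\int\pot\,d\mu_0$ in $L^1(m)$ when
$tn\to0$, and that the condition $tn\to0$ is sharp in transversal families.

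Their proof, the only one we know of, builds two inducing schemes. The first
approximates $f_t$ by a nonuniformly expanding map, which is then studied through
martingale estimates on Young towers and a coupling theorem. The second controls
the time needed to fall into a periodic attractor, at parameters located with
the estimates of Tsujii~\cite{Tsu}.

\subsection{A hole at the critical point.}
We discard each orbit when it enters the hole $H=[-Kt,Kt]$ around the critical
point $0$, where $K$ is a large constant. The density of the remaining orbits is
a sum over inverse branches, which we examine on a fixed interval around $0$.
Branches that the hole never cuts obey the Koebe principle. A branch can only be
cut just after its image has covered one of the points $f_t(\pm Kt)$. A
disjointness argument shows that the derivatives of all branches covering such a
point add up to $O(t)$, and the next step backwards multiplies them by
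$O(1/(Kt))$. So the cut branches have total weight $O(1/K)$.

This bounds the density near $0$ from above and, on average, from below. The
upper bound says that few orbits are discarded before time $o(1/t)$, which leads
to persistence. The lower bound says that by time $a/t$ many orbits have found a
trap of size comparable to $t$, which leads to breakdown.

\subsection{Related work.}
Three ideas are taken from~\cite{DK}: setting aside a critical neighbourhood of
size comparable to $t$, comparing the critical value with its hyperbolic
continuation, and using super-attracting orbits as traps. Controlling densities
through the Schwarzian condition on inverse branches goes back to
Misiurewicz~\cite{Mis}. Bounds on $m(f^{-n}A)$ by a power of $m(A)$, obtained by
pulling intervals back until they meet a critical value, appear in Nowicki and
van Strien~\cite{NvS} and in Bruin, Rivera-Letelier, Shen and van
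Strien~\cite{BRSS}. Our Lemmas~\ref{lemHalves} and~\ref{lemSum} are elementary
relatives of the backward contraction estimates of~\cite{BRSS}. Logistic maps
with small holes were studied, using towers, by Demers~\cite{Dem}.

\subsection{Organisation.}
The definitions and the two theorems are in \S\ref{sectStatements}. In
\S\ref{sectPrel} we collect standard facts. The density estimate is proved in
\S\ref{sectDensity}. From it we deduce breakdown in \S\ref{sectDiscon} and
persistence in \S\ref{sectCon}.

\section{Statements}\label{sectStatements}

The setting is that of~\cite{DK}. Let $I=[-1,1]$. We use both $f'$ and $Df$ for
derivatives.

\begin{dfn}
A $\cC^2$ map $f\colon I\to I$ is \emph{non-degenerate S-unimodal} if $0$ is its
only critical point, $f''(0)\ne0$, the function $|f'|^{-1/2}$ is convex on either
side of $0$, $f(\partial I)\subset\partial I$, and $|f'|>1$ on $\partial I$. It
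is \emph{Misiurewicz} if, in addition, there is $k\ge1$ such that $|Df^k|\ge2$ on
the closure of $\{f^j(0):j\ge1\}$.
\end{dfn}

\begin{dfn}
Non-degenerate S-unimodal maps $f_t$, $t\in[0,\eps]$, form a
\emph{Misiurewicz-rooted unimodal family} if $(x,t)\mapsto f_t(x)$ is $\cC^2$ and
$f_0$ is Misiurewicz. The family is \emph{transversal} if
\[
  \cT:=\sum_{j=0}^\infty
  \frac{\partial_tf_t(f_0^j(0))|_{t=0}}{Df_0^j(f_0(0))}\ne0 .
\]
\end{dfn}

Fix a Misiurewicz-rooted unimodal family. By~\cite{Mis}, $f_0$ has exactly one
absolutely continuous invariant probability measure $\mu_0$; being unique, it is
ergodic. Put $\bar\pot=\int\pot\,d\mu_0$.

\begin{thm}[Persistence of statistical stability]\label{thmCon}
Let $n\colon\R^+\to\Z^+$ satisfy $n(t)\to\infty$ and $t\,n(t)\to0$ as $t\to0^+$.
Then every continuous $\pot\colon I\to\R$ satisfies
\[
  \lim_{t\to0^+}\int_I|\sbar_{t,n(t)}\pot-\bar\pot|\,dm=0 .
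\]
\end{thm}

\begin{thm}[Breakdown of statistical stability]\label{thmDiscon}
Suppose the family is transversal. For each $a>0$ there is a continuous
$\psi\colon I\to\R$ with
\[
  \limsup_{t\to0^+}\int_I\sbar_{t,\lfloor a/t\rfloor}\psi\,dm>\bar\psi .
\]
\end{thm}

\section{Preliminaries}\label{sectPrel}

From now on $t$ is sufficiently small and $f$ stands for $f_t$. We write
$A\lesssim B$ if $A\le CB$ with $C$ depending only on the family, and
$A\simeq B$ if $A\lesssim B\lesssim A$. The length of an interval $J$ is
$|J|=2m(J)$.

Fix $\delta>0$ such that $|f_0^j(0)|\ge4\delta$ for all $j\ge1$, and set
\[
  U'=(-\delta/2,\delta/2),\qquad U=(-\delta,\delta),\qquad
  \hU=(-2\delta,2\delta).
\]
For $Y\subset I$, let
\[
  E_n(Y)=\{x\in I: f^j(x)\notin Y\text{ for }0\le j<n\}.
\]
Since the critical point is non-degenerate, for $x\in I$ and Borel $A\subset I$,
\begin{equation}\label{eqQuad}
  |f'(x)|\simeq|x|,\qquad |f(x)-f(0)|\simeq x^2,\qquad
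  m(f^{-1}A)\lesssim m(A)^{1/2}.
\end{equation}
(For the last bound, treat $|x|\le m(A)^{1/2}$ and $|x|>m(A)^{1/2}$ separately.)

Singer's theorem shows that all periodic orbits of $f_0$ are hyperbolic
repelling, so Ma\~n\'e's theorem takes the following form.

\begin{thm}[{\cite{Sin,Mane}; see \cite[Chapters II and III]{dMvS}}]
\label{thmMane}
Let $t=0$ and let $Y$ be an open interval containing $0$. There are $c>0$ and
$\lambda>1$ such that $|Df_0^n|\ge c\lambda^n$ on $E_n(Y)$ for all $n$. Moreover,
$m(E_n(Y))\to0$ as $n\to\infty$.
\end{thm}

The three lemmas of this section are standard (for the first, compare
\cite[\S2]{Shen}). We include their proofs.

\begin{lem}\label{lemHyp}
There is $\lambda>1$ such that, for all small $t$ and all $n\ge0$:
\begin{enumerate}[label=(\alph*)]
\item $|Df^n|\gtrsim\lambda^n$ on $E_n(U')$;
\item $|Df^n|\simeq|f^n(J)|/|J|$ on each interval $J\subset E_n(U')$;
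\item $m(E_n(U)\cap f^{-n}A)\lesssim\lambda^{-n}m(A)$ for each Borel set $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Theorem~\ref{thmMane} for $Y=(-\delta/4,\delta/4)$ and continuity give $k$ such
that $|Df^k|\ge2$ on $E_k(U')$ for all small $t$. This implies (a). In (b), we
get $\sum_{j<n}|f^j(J)|\lesssim1$ from (a), and $\log|f'|$ has bounded derivative
outside $U'$, so the distortion is bounded.

For (c), by a change of variables it suffices to show that
\[
  P_n=\sup_{y\in I}\sum_{x\in E_n(U)\cap f^{-n}(y)}|Df^n(x)|^{-1}
\]
decays exponentially, uniformly in $t$. Let $n\ge1$ and $x\in E_n(U)$, and let
$J$ be the component of $E_n(U')$ containing $x$. Some $f^j$ with $j<n$ sends an
endpoint of $J$ to $\partial U'$, so $|f^j(J)|\ge\delta/2$. Then
$|f^n(J)|\gtrsim1$ by (a), and $|Df^n(x)|^{-1}\lesssim|J|$ by (b). As $f^n$ is
injective on each such $J$, we obtain $P_n\lesssim m(E_n(U'))$. For fixed $n$,
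the last measure is upper semicontinuous in $t$, because $U'$ is open. So by
Theorem~\ref{thmMane} there is $k$ with $P_k\le1/2$ for all small $t$. Since
$P_{n+k}\le P_nP_k$, (c) follows after decreasing $\lambda$.
\end{proof}

Next we continue the critical value of $f_0$ to a point whose $f_t$-orbit stays
away from $0$.

\begin{lem}\label{lemCont}
There are points $z_t\in I$, depending continuously on $t$, such that
\[
  |f_t^j(z_t)|\ge3\delta\quad\text{for all }j\ge0,
  \qquad\text{and}\qquad f_t(0)-z_t=\cT t+o(t).
\]
\end{lem}

\begin{proof}
Extend $f_t(x)$ to a $\cC^2$ function near $I\times\{0\}$ and put
$c_j=f_0^j(0)$. The map $(t,(x_j))\mapsto(x_{j+1}-f_t(x_j))_{j\ge1}$, from
$\R\times\ell^\infty$ to $\ell^\infty$, is $\cC^1$ near its zero $(0,(c_j))$. Its
derivative there in the second variable is invertible: for $w\in\ell^\infty$, the
Misiurewicz condition shows that $u_{j+1}-f_0'(c_j)u_j=w_j$ has the unique
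bounded solution
\[
  u_j=-\sum_{i\ge j}\frac{w_i}{Df_0^{i-j+1}(c_j)} .
\]
The implicit function theorem gives a $\cC^1$ curve of $f_t$-orbits $(x_j(t))$
with $\sup_j|x_j(t)-c_j|\lesssim t$. For small $t\ge0$ these orbits lie in $I$,
because $\partial I$ is invariant and repelling, so that a point just outside $I$
is driven a definite distance from $I$. Let $z_t=x_1(t)$. Its derivative at $t=0$
is $u_1$ for $w_i=\partial_tf_t(c_i)|_{t=0}$. Hence $f_t(0)-z_t$ vanishes at
$t=0$ and has derivative $\cT$ there.
\end{proof}

Finally, convergence of expectations implies convergence in $L^1$. Let
\[
  \nu_{t,n}=\frac1n\sum_{j=0}^{n-1}(f_t^j)_*m,
  \qquad\text{so that}\qquad
  \int\pot\,d\nu_{t,n}=\int\sbar_{t,n}\pot\,dm .
\]

\begin{lem}\label{lemMean}
Suppose that $t\to0$ and $n\to\infty$ along a sequence for which
$\nu_{t,n}\to\mu_0$ weakly. Then $\int|\sbar_{t,n}\pot-\bar\pot|\,dm\to0$ along
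this sequence, for every continuous $\pot$.
\end{lem}

\begin{proof}
Fix $k$. The functions $\sbar_{t,n}\pot$ and $\sbar_{t,n}(\sbar_{t,k}\pot)$
differ by at most $2k\sup|\pot|/n$, so
\[
  \int|\sbar_{t,n}\pot-\bar\pot|\,dm
  \le\int|\sbar_{t,k}\pot-\bar\pot|\,d\nu_{t,n}+\frac{2k\sup|\pot|}{n}.
\]
Since $\sbar_{t,k}\pot\to\sbar_{0,k}\pot$ uniformly, the right side tends to
$\int|\sbar_{0,k}\pot-\bar\pot|\,d\mu_0$. By the ergodic theorem, this tends to
$0$ as $k\to\infty$.
\end{proof}

\section{Inverse branches and densities}\label{sectDensity}

\subsection{Inverse branches.}
A \emph{branch of order $k\ge0$} is the inverse $g\colon\hU\to W$ of a
diffeomorphism $f^k\colon W\to\hU$, where $W$ is an interval. Distinct branches
of the same order have disjoint images.

For every branch, $|g'|^{-1/2}$ is concave. This is the usual composition rule
for the Schwarzian condition.\footnote{It holds for $\cC^2$ maps. Writing
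$w_h=|h'|^{-1/2}$, one has $w_{g\circ h}''=(w_g''\circ h)\,w_h^{-3}+(w_g\circ
h)\,w_h''$ in the sense of distributions. So inversion turns convexity of $w$
into concavity, and composition preserves concavity.} At any point of $U$, a
positive concave function on $\hU$ is at least a quarter of its supremum. This
gives the Koebe inequality
\begin{equation}\label{eqKoebe}
  |g'(y)|\le16\,|g'(y')|\qquad\text{for all }y\in U,\ y'\in\hU .
\end{equation}

For $v\in I$, let $\cG(v)$ be the set of branches, of all orders, whose images
contain $v$. It has at most one element of each order.

\begin{lem}\label{lemHalves}
For all $v\in I$ and $y\in U$,
\[
  \sum_{g\in\cG(v)}|g'(y)|\le\frac8\delta\,
  \Bigl|\bigcup_{g\in\cG(v)}g(\hU)\Bigr| .
\]
\end{lem}

\begin{proof}
The point $g(0)$ cuts $g(\hU)$ into two open intervals. Let $A_g$ be one which
does not contain $v$. Integrating~\eqref{eqKoebe} over the corresponding half of
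$\hU$ gives $|g'(y)|\le8|A_g|/\delta$. If $h\in\cG(v)$ has higher order $k$, then
$g(0)$ is a critical point of $f^k$. So the interval $h(\hU)$ contains $v$ but
not $g(0)$, and therefore misses $A_g$. Thus the intervals $A_g$ are pairwise
disjoint.
\end{proof}

A first consequence is the familiar absence of homtervals for $f_0$.

\begin{cor}\label{corFold}
For each $\eta>0$ there is $n_0$ such that, for all small $t$, the map $f^{n_0}$
is not monotone on any interval of length at least $\eta$.
\end{cor}

\begin{proof}
First let $t=0$. By Theorem~\ref{thmMane}, almost every $v$ has $f_0^k(v)\in U$
for infinitely many $k$. Since $\hU$ misses $\partial I$ and the post-critical
orbit, each such $k$ is the order of some $g_k\in\cG(v)$. By~\eqref{eqKoebe} and
Lemma~\ref{lemHalves}, $|g_k(0)-v|\le16\delta|g_k'(0)|\to0$. So the preimages of
$0$ are dense. Cut $I$ into finitely many intervals shorter than $\eta/2$. For
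some $n_0$, the map $f_0^{n_0}$ has a turning point inside each of them, and this
persists for small $t$.
\end{proof}

\begin{lem}\label{lemDer}
There is $n_0$ with the following property for all small $t$. Suppose that $f^n$
is monotone on an interval $J\ni z_t$ of positive length, and let
$J^*=\{x\in I:\dist(x,J)\le|J|\}$. Then
\[
  |Df^n|\lesssim|J|^{-1}\ \text{ on }J^*,\qquad\text{and}\qquad
  f^i(J^*)\cap U=\emptyset\ \text{ for }0\le i<n-n_0 .
\]
\end{lem}

\begin{proof}
Take the largest $j\le n$ with $J^*\subset E_j(U)$. By Lemma~\ref{lemHyp}(b),
$|Df^j|\lesssim|J|^{-1}$ on $J^*$. Since $f'$ is bounded, it remains to bound
$n-j$. If $j<n$, then $f^j(J^*)$ meets $U$ and contains $f^j(z_t)$, so its length
is at least $2\delta$. Lemma~\ref{lemHyp}(b) then gives $|f^j(J)|\gtrsim1$. As
$f^{n-j}$ is monotone on $f^j(J)$, Corollary~\ref{corFold} bounds $n-j$.
\end{proof}

\begin{lem}\label{lemSum}
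Let $v\in I$ and $y\in U$. Every $g\in\cG(v)$ satisfies
$|g(y)-z_t|\lesssim|v-z_t|$, and
\[
  \sum_{g\in\cG(v)}|g'(y)|\lesssim|v-z_t| .
\]
\end{lem}

\begin{proof}
Let $g\in\cG(v)$ have order $k$. Let $L$ be the closed interval between $z_t$ and
$v$, and put $J=L\cup g(\hU)$. Since $f^k(v)\in\hU$, there is a least $n\le k$
for which $f^n(L)$ meets $\hU$. For $i<n$, neither $f^i(L)$ nor $f^i(g(\hU))$
contains $0$, so $f^n$ is monotone on $J$. By Lemmas~\ref{lemCont}
and~\ref{lemDer},
\[
  \delta\le|f^n(L)|\lesssim|L|/|J| .
\]
So $|J|\lesssim|v-z_t|$. This is the first claim, and with
Lemma~\ref{lemHalves} it gives the second.
\end{proof}

\subsection{Densities.}
Let $K\ge1$ and $t>0$. How small $t$ must be may now depend on $K$, but implied
constants do not. We assume that $K^2t\le1$ and that the \emph{hole}
$H=[-Kt,Kt]$ lies in $U$. The distribution at time $n$ of the orbits which have
so far avoided $H$ is
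\[
  m_n=f^n_*\bigl(m|_{E_n(H)}\bigr),
  \qquad\text{with density}\qquad
  \rho_n(y)=\sum_{x\in E_n(H)\cap f^{-n}(y)}|Df^n(x)|^{-1}
\]
with respect to $m$. The following is the main estimate.

\begin{prop}\label{propDensity}
There are constants $K_0,C_0\ge1$ such that for $K\ge K_0$, all small $t>0$ and
all $n\ge0$:
\begin{enumerate}[label=(\alph*)]
\item $\sup_U\rho_n\le32/\delta$;
\item $\sup_U\rho_n\le16\inf_U\rho_n+C_0/K$;
\item $m_n(A)\lesssim m(A)^{1/2}$ for every Borel set $A\subset I$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a branch $g$ of order $k$ \emph{clean} if $g(\hU)\subset E_k(H)$. On $U$,
write $\rho_n=\gamma_n+\beta_n$, where $\gamma_n$ is the sum of $|g'|$ over the
clean branches of order $n$ and $\beta_n\ge0$ is the rest.
By~\eqref{eqKoebe} and $\int_U\gamma_n\,dm\le1$,
\begin{equation}\label{eqClean}
  \sup_U\gamma_n\le16\inf_U\gamma_n\le16/\delta .
\end{equation}
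We have $\beta_0=0$. We claim that there is a constant $C_1$ such that, for
$n\ge1$,
\begin{equation}\label{eqCut}
  \sup_U\beta_n\le\frac{C_1}{K}\max_{j<n}\,\sup_U\rho_j .
\end{equation}

Let $y\in U$, and consider an orbit $x_0,\dots,x_n=y$ which contributes to
$\beta_n(y)$. Take the largest $k\le n$ such that $x_{n-k}=g(y)$ for a clean
branch $g$ of order $k$. The identity is clean, so $k$ exists, and $k<n$. The
point $u=x_{n-k-1}$ lies in a component $Q$ of $I\setminus H$. The map $f$ sends
$Q$ diffeomorphically onto a component of $I\setminus\{v\}$, where $v$ is
$f(Kt)$ or $f(-Kt)$ according to $Q$. If $g(\hU)$ did not contain $v$, then
$(f|_Q)^{-1}\circ g$ would be a clean branch of order $k+1$ sending $y$ to $u$,
against the choice of $k$. Hence $g\in\cG(v)$.

By~\eqref{eqQuad} and Lemma~\ref{lemCont}, $|v-z_t|\lesssim K^2t^2+t\lesssim t$.
Lemma~\ref{lemSum} then gives $u^2\simeq|g(y)-f(0)|\lesssim t$, so $u\in U$. Also
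$|f'(u)|\gtrsim Kt$, because $u\notin H$. For fixed $y$, the pair $(Q,g)$
determines $k$ and $u$, and the orbits with this pair contribute at most
\[
  \rho_{n-k-1}(u)\,\frac{|g'(y)|}{|f'(u)|}
  \lesssim\frac{|g'(y)|}{Kt}\,\max_{j<n}\,\sup_U\rho_j .
\]
There are two choices of $Q$, and for each of them
$\sum_{g\in\cG(v)}|g'(y)|\lesssim t$ by Lemma~\ref{lemSum}. This
proves~\eqref{eqCut}.

For $K\ge2C_1$, (a) follows from~\eqref{eqClean} and~\eqref{eqCut} by induction
on $n$. The same two inequalities then give (b).

Part (c) is trivial for $n=0$. For $n\ge1$, sort the points of
$E_n(H)\cap f^{-n}A$ by the last time $j<n$ at which they visit $U$, taking $j=0$
if there is none. With $k=n-1-j$, such a point lies at time $j$ in
$f^{-1}(E_k(U)\cap f^{-k}A)$. Its position at that time has density at most
$32/\delta$, by (a) if $j>0$ and trivially if $j=0$. So~\eqref{eqQuad} and
Lemma~\ref{lemHyp}(c) give
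\[
  m_n(A)\lesssim\sum_{k\ge0}m\bigl(E_k(U)\cap f^{-k}A\bigr)^{1/2}
  \lesssim\sum_{k\ge0}\lambda^{-k/2}m(A)^{1/2}\lesssim m(A)^{1/2}.\qedhere
\]
\end{proof}

Let $\sigma_{t,n}=\frac1n\sum_{j<n}m_j$. Note that $\sigma_{t,n}\le\nu_{t,n}$.

\begin{cor}\label{corLimit}
Fix $K\ge K_0$. Suppose that $t\to0^+$, $n\to\infty$ and $tn\to b \in [0,\infty)$
along a sequence. Then every weak limit point of $\sigma_{t,n}$ has the form
$\theta\mu_0$ with $1-32Kb/\delta\le\theta\le1$.
\end{cor}

\begin{proof}
By Proposition~\ref{propDensity}(a), the measure $f_*m_j-m_{j+1}=f_*(m_j|_H)$ has
mass at most $32Kt/\delta$. Hence $\sigma_{t,n}$ has mass at least
$1-32Ktn/\delta$, and $f_*\sigma_{t,n}-\sigma_{t,n}$ has total variation at most
$32Kt/\delta+2/n$. Since $f_t\to f_0$ uniformly, any limit point is
$f_0$-invariant. It inherits the bound of Proposition~\ref{propDensity}(c) on
open sets, so it is absolutely continuous. By uniqueness, it is a multiple of
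$\mu_0$.
\end{proof}

\section{Breakdown of statistical stability}\label{sectDiscon}

Here the family is transversal. To prove Theorem~\ref{thmDiscon}, we find
parameters with a trap of size comparable to $t$ whose orbits seldom visit $U$,
and then show that many points fall into it. Let $n_0$ be as in
Lemma~\ref{lemDer}.

\begin{lem}\label{lemTrap}
There are $\kappa\in(0,1]$, a sequence of parameters $t\to0^+$ and integers
$p=p(t)\to\infty$ such that $V=[-\kappa t,\kappa t]$ satisfies
\[
  f^p(V)\subset V\qquad\text{and}\qquad
  f^j(V)\cap U=\emptyset\ \text{ for }1\le j<p-n_0 .
\]
\end{lem}

\begin{proof}
Let $J_t$ be the closed interval between $z_t$ and $f_t(0)$. By
Lemma~\ref{lemCont} and transversality, $|J_t|\simeq t$. For $t>0$ let
\[
  N(t)=\min\{n\ge0: 0\in f_t^n(J_t)\}.
\]
This is finite, since otherwise Lemma~\ref{lemDer} would keep $|Df_t^n(z_t)|$
bounded in $n$, contradicting Lemma~\ref{lemHyp}(a). As $t\to0$, the interval
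$J_t$ shrinks to $f_0(0)$, whose $f_0$-orbit avoids $0$; so $N(t)\to\infty$. By
connectedness, there are arbitrarily small $t>0$ at which $N$ is not locally
constant. These are our parameters.

Take such a $t$, and write $N=N(t)$ and $p=N+1$. The map $f^N$ is monotone on
$J_t$, so $f^N(J_t)$ has endpoints $f^N(z_t)\ne0$ and $f^p(0)$. If $0$ were an
interior point of this interval, then $N$ would be locally constant at $t$. Hence
$f^p(0)=0$.

By~\eqref{eqQuad}, $|f(V)|\lesssim\kappa^2t^2$, so $f(V)\subset J_t^*$ for small
$t$. Lemma~\ref{lemDer} now gives the claim about $U$, and also
\[
  |f^p(V)|\lesssim\kappa^2t^2/|J_t|\lesssim\kappa^2t .
\]
Since $0\in f^p(V)$, a small enough $\kappa$ ensures that $f^p(V)\subset V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDiscon}]
Almost every $f_0$-orbit enters $U$, so $\mu_0(U)>0$. Choose a continuous $\pot$
with $0\le\pot\le1_U$ and $\bar\pot>0$. Fix $K\ge K_0$, and then $b>0$, so that
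\[
  C_0/K\le\bar\pot/4,\qquad 32Kb/\delta\le1/4,\qquad b/a\le\bar\pot/2 .
\]
Let $t\to0$ along the sequence from Lemma~\ref{lemTrap}, and put
$\ell=\lfloor b/t\rfloor$ and $n=\lfloor a/t\rfloor$. For small $t$,
Corollary~\ref{corLimit} and Proposition~\ref{propDensity}(b) give
\[
  \frac{\bar\pot}2\le\int\pot\,d\sigma_{t,\ell}
  \le\frac1\ell\sum_{j<\ell}\sup_U\rho_j
  \le\frac{16}\ell\sum_{j<\ell}\inf_U\rho_j+\frac{\bar\pot}4 .
\]
Since $V\subset H$, the sets $E_j(H)\cap f^{-j}V$, $0\le j<\ell$, are pairwise
disjoint. Their union $G$ therefore satisfies
\[
  m(G)=\sum_{j<\ell}m_j(V)\ge\kappa t\sum_{j<\ell}\inf_U\rho_j
  \ge\frac{\kappa t\ell\bar\pot}{64}
  \longrightarrow\frac{\kappa b\bar\pot}{64}>0 .
\]
A point of $G$ reaches $V$ before time $\ell$. From then on it visits $U$ at most
$n_0+1$ times in each successive block of $p$ steps. So on $G$,
\[
  \sbar_{t,n}\pot\le\frac\ell n+(n_0+1)\Bigl(\frac1p+\frac1n\Bigr)
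  \longrightarrow\frac ba\le\frac{\bar\pot}2 .
\]
Thus $\int|\sbar_{t,n}\pot-\bar\pot|\,dm$ does not tend to $0$. By
Lemma~\ref{lemMean}, $\nu_{t,n}$ does not converge weakly to $\mu_0$. In other
words, there is a continuous $\psi$ for which $\int\sbar_{t,n}\psi\,dm$ does not
converge to $\bar\psi$. Either $\psi$ or $-\psi$ is the required observable.
\end{proof}

\section{Persistence of statistical stability}\label{sectCon}

We drop the assumption of transversality.

\begin{proof}[Proof of Theorem~\ref{thmCon}]
Take $K=K_0$ and any sequence $t\to0^+$. Corollary~\ref{corLimit} with $b=0$
shows that $\sigma_{t,n(t)}\to\mu_0$ weakly. Hence the positive measure
$\nu_{t,n(t)}-\sigma_{t,n(t)}$ has mass tending to $0$, and
$\nu_{t,n(t)}\to\mu_0$ as well. Lemma~\ref{lemMean} completes the proof.
\end{proof}

\end{document}
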